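\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}\newcommand{\A}{\mathbb{A}}
\newcommand{\Ql}{\Q_\ell}\newcommand{\Zl}{\Z_\ell}
\newcommand{\Qbar}{\overline{\Q}}\newcommand{\G}{\Gamma}
\newcommand{\fo}{\mathfrak{o}}\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fH}{\mathfrak{H}}\newcommand{\N}{\mathrm{N}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
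\DeclareMathOperator{\Eis}{Eis}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Cl}{Cl}
\title{Integral extensions in the cohomology of Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $F$ be a totally real field of degree $r>1$, and $S/\Q$ a smooth open
Hilbert modular variety for $F$. The boundary exact sequence exhibits the
cohomology of $S$ as an extension of Galois modules. Over $\Ql$ these
extensions are understood. Caspar \cite{Cas} treated surfaces. For $r>2$,
Davidescu and Scholl \cite{DS} proved that the extension splits in every
degree except $2r-2$, where it is given by the Kummer classes of the units
of $F$; see also Silliman \cite{Si}.

For modular curves one knows more. The Manin--Drinfeld splitting has
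denominators, measured by the cuspidal class group. These are controlled by
the theorem of Kubert and Lang \cite{KL} that, up to square roots, the
Siegel units generate all modular units modulo constants.

In this paper we refine the theorems of \cite{DS} from $\Ql$ to $\Zl$, for
every $F$, every level and every odd $\ell$. For the cohomology modulo
torsion we show that the splitting persists in degrees $r<n<2r-2$, and we
give the integral cocycle in degree $2r-2$ (Theorem \ref{thm:off}). In
degree $r$ the splitting has denominators. Our main result, Theorem
\ref{thm:mid}, is the analogue of the Kubert--Lang theorem: an Eisenstein
class becomes $\ell$-integral on some congruence subgroup if and only if it
lies in an explicit lattice $M\otimes\Zl$ built from Schwartz functions. If
$\ell\ge5$ is prime to the level and the discriminant, no change of level is
needed. At level one the denominator of the Eisenstein class at such an
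$\ell$ is exactly $\zeta_F(-1)$. For even $r\ge4$, the extension in degree
$r$ is nonsplit at every principal level for each odd $\ell$ dividing the
numerator of $\zeta_F(-1)$. Finally, with finite coefficients the splitting
theorem of \cite{DS} fails in every degree to which it applies (Theorem
\ref{thm:tors}). The last section says what is left open.

The problem of denominators of Eisenstein classes is due to Harder; for
$SL_2(\Z)$ see Bekki and Sakamoto \cite{BS}. Integral Eisenstein classes on
Hilbert modular varieties can be constructed from the topological
polylogarithm \cite{BKL,Gr}, and Hirano \cite{Hi} proved integrality for
certain eigenforms of weight two under additional hypotheses. The point here
is to find \emph{all} the integral classes. We use the theta kernel, and the
interpretation of periods as linking numbers, of Bergeron, Charollois and
Garc\'\i a \cite{BCG}. Pairing Eisenstein cocycles with homology classes of
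$F^*$ is an idea found in Dasgupta and Spie\ss\ \cite{DSp}. To show that there
are no further classes we use the Hodge--Tate map and a vanishing theorem in
the spirit of Caraiani and Tamiozzo \cite{CT}.

\section{Hilbert modular varieties}

We write $\fo$, $D$, $\A$ and $\N$ for the integers, discriminant, finite
ad\`eles and norm of $F$. Let $\Sigma$ be the set of real embeddings, in a
fixed order, $F_+^*$ the group of totally positive elements and
$\Delta=\fo^*\cap F_+^*$. Elements of $V=F^2$ are row vectors
$\lambda=(m,n)$.

As in \cite{DS}, $S$ is a Shimura variety of neat level for the group of
elements of $GL_2(F)$ with rational determinant, and cohomology is taken
over $\Qbar\subset\C$. The components of $S(\C)$ have the form
$Y=\G\backslash\fH^r$ with $\G\subset SL_2(F)$ a neat congruence subgroup.
We omit Tate twists when no Galois action is involved. Put
\[
L^n=H^n(S,\Zl)/\text{torsion},\qquad L^n_c=H^n_c(S,\Zl)/\text{torsion}.
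\]
A class in $H^n(Y,\Ql)$ is \emph{integral} if its periods lie in $\Zl$. It
is \emph{stably integral} if it becomes integral on a congruence subgroup of
$\G$.

\subsection*{The boundary}

The stabiliser in $\G$ of the cusp $\infty$ consists of maps $z\mapsto uz+b$.
Let $\epsilon$ be the homomorphism to $\Delta$ given by $u$, and
$\fb\subset F$ its kernel. The \emph{residue} of a class of degree $r$ is
its period over the torus $\R^r/\fb+iy$. These definitions are carried to the
other cusps by $SL_2(F)$. The cusps of $\G(N)\subset SL_2(\fo)$ correspond
to isomorphism classes of invertible $\fo$-modules $\mathfrak y$ with a split
injection $\mathfrak y/N\to(\fo/N)^2$; a line $y\subset V$ gives
$\mathfrak y=y\cap\fo^2$.

Let $\Omega_\tau$ be the line bundle generated by $dz_\tau$. Near a cusp it
has the $C^\infty$ trivialisation $dz_\tau/y_\tau$, and hence a Chern class
$\eta^c_\tau\in H^2_c(S,\Z(1))$. For $I\subset\Sigma$ put
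$\eta^c_I=\prod_{\tau\in I}\eta^c_\tau$, and let $\eta_I$ be its image in
$H^*(S)$. By Harder \cite{Ha} there are exact sequences
\begin{equation}\label{eq:ext}
0\to H^{n-1}_\partial(Y,\Q)\xrightarrow{\ \partial\ }H^n_c(Y,\Q)\to
H^n_!(Y,\Q)\to0\qquad(2\le n\le r).
\end{equation}
Here $H^{n-1}_\partial=H^0_\partial\otimes\bigwedge^{n-1}\Hom(\Delta,\Q)$ by
means of $\epsilon$. The interior cohomology $H^n_!$ is the direct sum of
the lines $\Q\eta_I$ with $2\#I=n$ and, if $n=r$, of the cuspidal part.
Moreover $H^r_!\subset H^r$ is the kernel of the residues. It is shown in
\cite[\S2]{DS} that for $2<n\le r$ the unique Galois splitting of
\eqref{eq:ext} over $\Ql$ is given by the $\eta^c_I$ and the cuspidal part.

\subsection*{Hecke operators}

The group $GL_2(F)$ acts on $\fH^r$, antiholomorphically in the coordinates
where the determinant is negative. Let $N$ be a sufficiently divisible
multiple of $\ell$. Call $\varpi\in\fo$ \emph{admissible} if it generates a
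prime ideal, $\varpi\equiv1\bmod N$ and $\N\varpi>0$. Every pattern with an
even number of negative signs occurs. Put
\[
c_\varpi=(1+\N\varpi)^{-1}[\G\diag(\varpi,1)\G].
\]
This operator is self-adjoint for Poincar\'e duality. For odd $\ell$ it acts
on cohomology with coefficients $\Zl$, since $1+\N\varpi\equiv2\bmod\ell$.

\begin{lem}\label{lem:hecke}
The operator $c_\varpi$ is the identity on $H^j_\partial(Y,\Q)$ for $j<r$,
and multiplies $\eta^c_I$ by $\prod_{\tau\in I}\sgn\tau(\varpi)$. If
$\varpi\gg0$ it fixes no nonzero cuspidal class.
\end{lem}

\begin{proof}
We may take $\G=\G(N)$. The $1+\N\varpi$ coset representatives $g$ are
integral and congruent to $1$. So $yg\cap\fo^2$ is $\mathfrak yg$ or
$\varpi^{-1}\mathfrak yg$, and $g$ preserves each cusp. It also preserves
$\epsilon$, and $g^*\eta^c_\tau=\sgn\tau(\det g)\,\eta^c_\tau$. The last
assertion is the trivial bound for Hecke eigenvalues of cusp forms.
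\end{proof}

Let $\Eis(\G)\subset H^r(Y,\Q)$ be the space of classes fixed by all
admissible $c_\varpi$ once $N$ is sufficiently divisible, and let
$\Eis=\varinjlim_\G\Eis(\G)$. By the lemma such a class is determined by its
residues, and we shall see in \S2 that these are arbitrary. Also $\Eis(\G)$
is orthogonal to the cuspidal classes and to the $\eta^c_I$. Thus for $r>2$
\emph{the spaces $\Eis(\G)\otimes\Ql$ give the Galois splitting of
$H^r(S,\Ql)$.} In the same way, a modular form of weight two which is fixed
by the $c_\varpi$ with $\varpi\gg0$ is determined by its residues. We call
it a \emph{holomorphic Eisenstein series}.

\subsection*{A vanishing theorem}

Let $p\ne\ell$ be an odd prime which splits completely in $F$. For $v\mid p$
let $e_v$ be the average over the upper unipotent subgroup of $SL_2(\fo/v)$,
and put $e=\prod_{v\mid p}(1-e_v)$.

\begin{prop}\label{prop:van}
Suppose that the closure of $\G$ in $SL_2(\A)$ contains
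$SL_2(\fo\otimes\Z_p)$, and let $\G_p$ be the kernel of $\G\to SL_2(\fo/p)$.
Then $eH^i(\G_p,\Ql/\Zl)=0$ for $i<r$. Every stably integral class in
$eH^r(\G_p,\Ql)$ is integral.
\end{prop}

\begin{proof}
For the first assertion we may use coefficients $\F_\ell$, and by
Hochschild--Serre we may shrink the level away from $p$. So assume that $Y$
is a component of the geometric generic fibre of a Hilbert--Blumenthal
moduli scheme $\mathcal M$, smooth over $W=W(\overline{\F}_p)$. Let $A$ be
the universal abelian scheme and $j\colon\mathcal M\to\mathcal M^*$ the
minimal compactification \cite{Ra,Ch}. Let $f_v$ be the covering of the
generic fibre which parametrises bases of $A[v]$, and put
\[
\mathcal P=R\Psi\,Rj_*\bigotimes_{v\mid p}(1-e_v)f_{v*}\F_\ell .
\]
Then $eH^i(\G_p,\F_\ell)$ is a summand of the cohomology of $\mathcal P$ on
the special fibre of $\mathcal M^*$.

Stratify this fibre by the loci $Z_J$ on which $A[v^\infty]$ is
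supersingular exactly for $v\in J$, putting the cusps in $Z_\emptyset$. Each
$Z_J$ is affine. Indeed, let $\omega_v$ be the Hodge line bundles. In its
closure, $Z_J$ is the locus where the partial Hasse invariants for
$v\notin J$ are invertible. Their product is a section of
$\bigotimes_{v\notin J}\omega_v^{p-1}$. This bundle is ample there, because
$\bigotimes_v\omega_v$ is ample and $\omega_v$ is torsion on the closure for
$v\in J$. By Artin's theorem for compact supports it is now enough to show
that $\mathcal P|_{Z_J}$ lies in perverse degrees $\ge r$.

For the open stratum this holds because $Rj_*$ is left $t$-exact and $R\Psi$
is $t$-exact \cite[4.5]{Il}. The other strata lie in $\mathcal M$. By
Serre--Tate theory and Artin approximation, $\mathcal M$ with its group
schemes $A[v]$ is \'etale locally a product of $r$ modular curves with their
$p$-torsion group schemes. By the K\"unneth formula \cite[4.7]{Il},
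$\mathcal P$ is then the external product of $r$ copies of the analogous
complex $\mathcal Q$ on a modular curve. As $\mathcal Q[1]$ is perverse, it
remains to see that $\mathcal H^0(\mathcal Q)$ vanishes at a supersingular
point $x$.

The curve of Drinfeld level $p$ over $W[\zeta_p]$ with given Weil pairing is
regular, has reduced special fibre, and has one point above $x$
\cite[13.7]{KM}. Its strict henselisation at that point therefore stays
normal under finite extension of the base, and has connected geometric
generic fibre. So $SL_2(\F_p)$ acts trivially on
$(R^0\Psi f_{v*}\F_\ell)_x$, and $1-e_v$ kills it.

For the second assertion, a change of level at $p$ has $p$-power index and
does not affect integrality. Under a change of level away from $p$,
restriction is injective on $eH^r(\G_p,\Ql/\Zl)$, by the first assertion and
Hochschild--Serre.
\end{proof}

\subsection*{Fourier coefficients}

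Let $\fb^\vee$ be the trace dual of $\fb$, and
$q^\xi=\exp(2\pi i\operatorname{Tr}\xi z)$. Let $q_1,\dots,q_r$ correspond
to an oriented basis of $\fb^\vee$. We normalise the expansion of a
holomorphic $r$-form on $Y$ as
\begin{equation}\label{eq:qexp}
\sum_{\xi\in\fb^\vee}b_\xi\,q^\xi\;
\frac{d\log q_1}{2\pi i}\wedge\dots\wedge\frac{d\log q_r}{2\pi i},
\end{equation}
so that $b_0$ is the residue. Fix an isomorphism $\C\simeq\C_\ell$.

\begin{prop}\label{prop:ht}
Let $x\in\Eis(\G)$ be integral. Then the holomorphic Eisenstein series with
the same residues as $x$ has $|b_\xi|_\ell\le1$ for all $\xi$.
\end{prop}

\begin{proof}
For a smooth rigid space $\mathcal X$ over $\C_\ell$, the isomorphism
$R^r\nu_*\widehat{\mathcal O}(r)\simeq\Omega^r$ of \cite[3.23, 3.24]{Sc2}
gives a map
\[
\mathrm{HT}\colon H^r(\mathcal X,\Zl(r))\to H^0(\mathcal X,\Omega^r).
\]
It commutes with pullbacks and finite \'etale traces, and sends a product
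$\{f_1,\dots,f_r\}$ of Kummer classes to $\bigwedge d\log f_i$. For the
affinoid of $\C_\ell\langle T_1^{\pm1},\dots,T_r^{\pm1}\rangle$ its image
lies in $\mathcal O_{\C_\ell}\langle T_i^{\pm1}\rangle\bigwedge d\log T_i$.
Indeed, the cohomology of $\widehat{\mathcal O}^+$ is almost that of
$\Zl(1)^r$ acting on $\mathcal O_{\C_\ell}\langle T_i^{\pm1/\ell^\infty}\rangle$,
and the nonintegral monomials contribute only torsion
\cite[5.5, 5.6]{Sc1}.

Take $\mathcal X=Y^{\mathrm{an}}$. The bundle $\Omega^r$ extends to the
minimal compactification, which is normal with finite boundary. By the rigid
Hartogs theorem \cite{Lu} and GAGA, $\mathrm{HT}(x)$ is a modular form. By
Hecke equivariance it is a holomorphic Eisenstein series. Write its
expansion as $\sum b_\xi q^\xi\bigwedge d\log q_i$.

For $y\in F_+^*$ the Tate--Mumford uniformisation \cite[\S4]{Ra} maps the
affinoid
\[
\cT_y=\{q: |q^\xi|=\ell^{-\operatorname{Tr}\xi y}
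\text{ for all }\xi\in\fb^\vee\}
\]
to $Y^{\mathrm{an}}$, and a modular form pulls back to its $q$-expansion.
Since $\cT_y$ is of the type just considered,
$|b_\xi|_\ell\le\ell^{\operatorname{Tr}\xi y}$. Letting $y\to0$ gives
$|b_\xi|_\ell\le1$.

It remains to show that $b_0=\res x$ at each cusp. In a smooth toroidal
compactification choose a point $P$ over the cusp where $r$ boundary
components meet, and take the $q_i$ to be the toric coordinates at $P$. Let
$q_i'$ be algebraic equations for these components. By purity,
$x-(\res x)\{q_1',\dots,q_r'\}$ vanishes modulo $\ell^a$ on the complement
of the boundary in an \'etale neighbourhood of $P$. Over a small polydisc
this neighbourhood has a section, and the $q_i'/q_i$ are $\ell^a$-th powers.
So $x\equiv(\res x)\{q_1,\dots,q_r\}$ modulo $\ell^a$ on some $\cT_y$. Hence
$b_0\equiv\res x\bmod\ell^a$, for every $a$.
\end{proof}

\section{Eisenstein classes}

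\subsection*{The lattice $M$}

Let $\cS=\bigotimes'\cS_v$ be the group of locally constant, compactly
supported functions $\A^2\to\Z$, with the action
$(g\phi)(\lambda)=\phi(\lambda g)$ of $GL_2(\A)$. Id\`eles act as scalars.
Choose a decomposition $F_+^*=\Delta\times\Xi$, and put
\[
M=(\cS_\Xi)^{F^*},\qquad M_\ell=M\otimes\Zl .
\]
The coinvariants $\cS_\Xi$ impose the distribution relations. Let
$\cR_v\subset\cS_v$ be the group of \emph{radial} functions, spanned by the
characteristic functions of the multiples of $\fo_v^2$. Let $\cS_v^\circ$ be
the group of functions supported on $m\ne0$.

\begin{lem}\label{lem:S}
(i) $\cS$ is free over $\Z[\Xi]$. For a finite set $Q$ of places, so is its
quotient by
$\cS_Q=\bigotimes_{v\in Q}\cS_v^\circ\otimes\bigotimes'_{v\notin Q}\cR_v$.

(ii) An element of $\cS_\Xi$, or of $\cS_\Xi/\ell$, which is fixed by
$SL_2(\fo_v)$ for all $v$ in some set is represented by a function radial at
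those places.

(iii) No nonzero element of $\cS_\Xi/\ell$ is fixed by $SL_2(F_v)$.
\end{lem}

\begin{proof}
Call an $F_v^*$-module \emph{graded} if it is a sum $\bigoplus_{j\in\Z}A_j$
of free abelian groups with $aA_j=A_{j+v(a)}$. A restricted tensor product
of graded modules, almost all equal to $\cR_v$, is graded by the group of
fractional ideals. As $\Xi$ acts freely on that group, the product is free
over $\Z[\Xi]$.

Now $\cR_v$ and $\cS_v^\circ$ are graded. So is $\cS_v/\cR_v$, whose pieces
are copies of $C(\Pi)/\Z$, the locally constant functions modulo constants
on the set $\Pi$ of primitive vectors of $\fo_v^2$. In the same way
$\cS_v/\cS_v^\circ$, the Schwartz space of $F_v$, is an extension of two
graded modules. The tensor product filtrations give (i).

If $f\in C(\Pi)$ is invariant modulo constants, then $g\mapsto gf-f$ is a
character of $SL_2(\fo_v)$. It vanishes on the stabilisers of points, which
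generate the group, so $f$ is constant. This also holds modulo $\ell$.
Applying it to the same filtrations, one place at a time, gives (ii).

For (iii), let $\cR_v'$ be the group of radial functions for a lattice
adjacent to $\fo_v^2$. By (ii) for both lattices, a fixed element comes from
$\cR_v$ and also from $\cR_v'$. But $\cR_v\oplus\cR_v'\to\cS_v$ is injective
with graded cokernel. It therefore stays injective after tensoring with the
other factors, taking $\Xi$-coinvariants and reducing modulo $\ell$.
\end{proof}

Thus $M$ is a saturated subgroup of the free abelian group $\cS_\Xi$. Also
$H_*(F_+^*,\cS)=H_*(\Delta,\cS_\Xi)$. So $M$ is the $F^*$-invariant part of
the top homology group $H_{r-1}(F_+^*,\cS)$, and does not depend on $\Xi$.

\subsection*{Theta series}

For $v=(m,n)\in V_\R$ put
\[
\rho_\tau=\frac{|m_\tau z_\tau+n_\tau|^2}{y_\tau},\qquad
\theta_\tau=\frac1{2\pi}\Bigl(d\arg(m_\tau z_\tau+n_\tau)
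+\frac{dx_\tau}{2y_\tau}\Bigr),\qquad
\varphi_\tau=-d(e^{-\pi\rho_\tau}\theta_\tau).
\]
The form $\varphi=\bigwedge\varphi_\tau$ extends smoothly to
$\fH^r\times V_\R$. It is closed, $SL_2(\R)^r$-invariant and rapidly
decreasing, with integral $1$ on the fibres. It is thus a Thom form for the
flat bundle $\mathbb V\to Y$ with fibre $V_\R$. Let $\varphi_0$ be its
restriction to the zero section. Put $X=\fH^r\times\R_{>0}^r$, and on
$X\times V_\R$ define
\[
\Theta(\phi)=\sum_{\lambda\in V}\phi(\lambda)\,p_\lambda^*\varphi,
\qquad p_\lambda(z,t,v)=(z,t(v+\lambda)).
\]
Let $s_u$ be the map $t\mapsto ut$ for $u>0$. Normalise measures by
$\vol(\hat\fo)=1$, and let $dv$ be the volume form on $V_\R$ giving $\fo^2$
covolume $1$. Then
\begin{equation}\label{eq:poisson}
s_u^*\Theta(\phi)\to\Bigl(\int\phi\Bigr)dv\qquad\text{as }u\to0,
\end{equation}
with rapidly decreasing error on compact sets, also in the terms involving
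$du$. This is Poisson summation, once we know the zeroth Fourier
coefficient. In each factor $\tau$ that coefficient is a closed form
invariant under $SL_2(\R)$ and translations. Its terms of degree one in
$dm$, $dn$ vanish, by the action of $-1$. Its term of degree zero is
$c\,t^{-2}dx\,dy/y^2$ by homogeneity, and this is closed only if $c=0$.

Let $\Delta'\subset\Delta$ be a subgroup of finite index fixing $\phi$.
Define $E_\phi$ to be $[\Delta:\Delta']^{-1}$ times the integral of
$\Theta(\phi)|_{v=0}$ over $\Delta'\backslash\R_{>0}^r$. As $u\to\infty$ only
the term $\phi(0)\varphi_0$ survives, and it involves no $dt_\tau$. So the
integral converges, and since $r>1$ it is a closed $r$-form. Inserting
$\prod t_\tau^{2s}$ and unfolding gives, for a suitable orientation,
\[
E_\phi=\frac1{[\Delta:\Delta']}\sum_{\lambda\in(V\setminus0)/\Delta'}
\phi(\lambda)\bigwedge_\tau\rho_\tau(\lambda)^{-s}\,
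\operatorname{Re}\Bigl(\frac{m_\tau\bar z_\tau+n_\tau}{m_\tau z_\tau+n_\tau}
\,\frac{dz_\tau}{4\pi y_\tau}\Bigr)\Big|_{s=0}.
\]
The map $\phi\mapsto E_\phi$ is invariant under $F^*$, and
$GL_2(F)$-equivariant up to the sign of $\N\det$.

Let $G_\phi$ be the same series with the symbol $\operatorname{Re}$ omitted.
Write $\hat\phi$ for the Fourier transform of $\phi$ in the second variable.
Poisson summation in $n$ gives the classical expansion
$G_\phi=(-1)^rD^{-1/2}\bigl(a_0+\sum_{\xi\gg0}a_\xi q^\xi\bigr)\bigwedge dz_\tau$,
where
\begin{equation}\label{eq:coef}
\begin{aligned}
a_\xi&=\frac1{[\Delta:\Delta']}\sum_{m\in F^*/\Delta'}|\N m|\,\hat\phi(m,\xi/m),\\
a_0&=\frac{2^{-r}}{[\Delta:\Delta']}\sum_{m\in F^*/\Delta'}
|\N m|^{1-2s}\,\hat\phi(m,0)\Big|_{s=0}.
\end{aligned}
\end{equation}
The terms with $m=0$ contribute values at $0$ of $L$-functions of totally
even characters, and these vanish because $r>1$.

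The forms $E_\phi$ and $G_\phi$ have the same residues, since the imaginary
part of $(m\bar z+n)/(mz+n)$ is an odd function of $mx+n$. Exchanging $m$ and
$\xi/m$ in \eqref{eq:coef} shows that the $G_\phi$ span the same space as
Hecke's series $\sum_{\lambda\equiv\lambda_0}\N(mz+n)^{-2}$. So their linear
combinations have arbitrary residues \cite[Ch.~I, \S5]{Fr}.

The characteristic functions of the lattices strictly between $\fo_\varpi^2$
and $\varpi^{-1}\fo_\varpi^2$ add up to
$1_{\varpi^{-1}\fo_\varpi^2}+\N\varpi\cdot1_{\fo_\varpi^2}$. Hence $c_\varpi$
fixes $E_\phi$, and for $\varpi\gg0$ it fixes $G_\phi$. The next proposition
shows that $E_\phi$ is rational. As $F^*$ has finite orbits on $\cS_\Xi$, we
obtain a surjection
\[
E\colon M\otimes\Q\to\Eis .
\]

\subsection*{Periods}

For $a\in\A^*$ put $\chi(a)=(\N(a_\ell)\,|a|)^{-1}\in\Zl^*$.

\begin{prop}\label{prop:per}
Let $\phi\in M^\G$. The class of $E_\phi$ is rational and stably integral.
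For every $a\in\A^*$, the class of $E_{a\phi}-\chi(a)^2E_\phi$ is integral
on $\G$.
\end{prop}

\begin{proof}
We express a period as a number of lattice points minus a volume, and then
show that the volume is ad\`elically continuous. Put $d=2r$,
$\cG=\G\times F_+^*$ and $\tilde\cG=V\rtimes\cG$, with $V$ acting on $\cS$
by translation.

\emph{The volume.} The pair $(V,\cS)$ is the direct limit of the pairs
$(\Lambda,\Z[\Lambda/\Lambda'])$, for $\G$-stable lattices
$\Lambda'\subset\Lambda\subset V$. So $H_j(V,\cS)$ is the limit of the groups
$\bigwedge^j\Lambda'$ under transfer. The transfer to $k\Lambda'$ is
$k^{d-j}$ times an isomorphism. For $j<d$ the limit is therefore a
$\Q$-vector space, on which the central element $2\in F_+^*$ acts by a
scalar other than $1$. Consequently $H_i(\tilde\cG,\cS)=0$ for $i<d$, and
$H_d(\tilde\cG,\cS)$ is generated by $[V_\R/\fo^2]\otimes1_{\hat\fo^2}$.

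If $g_0,\dots,g_d\in\tilde\cG$ carry the origin to $v_0,\dots,v_d$, put
\[
\vol(g_0,\dots,g_d;\psi)=\frac1{d!}\,dv(v_1-v_0,\dots,v_d-v_0)\int\psi
\qquad(\psi\in\cS).
\]
This is a rational cocycle which vanishes on $\cG$ and takes the value $1$
on the generator. A $(d-1)$-cycle $Z$ of $\cG$ with coefficients in $\cS$
bounds a chain $C$ of $\tilde\cG$. So $o(Z)=\vol(C)$ defines a homomorphism
\[
o\colon H_{d-1}(\cG,\cS)\to\Q/\Z .
\]
As $\phi$ is an invariant element of the top homology of $F_+^*$, it gives a
map $c\mapsto c\times\phi$ from $H_r(\G,\Z)$ to $H_{d-1}(\cG,\cS)$. We claim
that
\begin{equation}\label{eq:period}
\int_cE_\phi\equiv\pm\,o(c\times\phi)\pmod\Z,
\end{equation}
with a sign depending only on orientations.

\emph{Proof of \eqref{eq:period}.} The groups $\cG$ and $\tilde\cG$ act
freely on the contractible spaces $X$ and $X\times V_\R$, in such a way that
$\Theta$ is invariant. We may therefore compute with smooth singular chains
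on these spaces. Then $\vol$ is integration of the form $(\int\psi)\,dv$.

Let $Y'\subset Y$ be an open set retracting onto an $r$-skeleton. Represent
$c$ in $Y'$, and form $c\times\phi$ there. We get a cycle
$Z=\partial C$ lying over $Y'$. Since $d-1>r$, we have $H_{d-1}(Y',\Z)=0$, and
$\varphi_0=d\alpha$ on $Y'$. Let $\Psi(\psi)$ be the $(d-1)$-form on $X$
obtained by integrating $\Theta(\psi)|_{v=0}$ along the flow $s_u$, for
$0<u<\infty$. By \eqref{eq:poisson} and Stokes's theorem,
$d\Psi(\psi)=\psi(0)\varphi_0$ and
\[
\int_Z\Psi=\lim_{u\to\infty}\int_Cs_u^*\Theta-\vol(C).
\]

Replace each term $\sigma\otimes\psi$ of $C$ by
$\sum_\lambda\psi(\lambda)\,p_\lambda\circ\sigma$. This gives a locally
finite integral chain in $\mathbb V$. The simplices which miss the unit disc
bundle contribute nothing to the limit. Let $C'$ be the finite sum of the
others. Apart from simplices which miss the zero section, $\partial C'$ is the
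cycle $Z_0$ in $Y'$ obtained from $Z$ by evaluating its coefficients at $0$.
Write $Z_0=\partial B$ in $Y'$. Then $C'-B$ is a cycle of $\mathbb V$
relative to the complement of the zero section. The integral over it of the
rescaled Thom form tends to an integer. So the limit above is congruent to
$\int_B\varphi_0=\int_{Z_0}\alpha$.

It follows that the closed form $\psi\mapsto\Psi(\psi)-\psi(0)\alpha$ has
period $-\vol(C)$ on $Z$, modulo $\Z$. Over $\Q$ we can represent $\phi$ by a
function fixed by $\G\times\Delta$. Then $Z$ is homologous, over $Y'$, to
the product of $c$ with the torus $\Delta\backslash\{\prod t_\tau=1\}$, with
this function as coefficient. On that product $\alpha$ vanishes and $\Psi$
integrates to $\pm\int_cE_\phi$. This proves \eqref{eq:period}, and with it
the rationality of $E_\phi$.

\emph{Continuity.} Let $\hat\G$ be the closure of $\G$ in $SL_2(\A)$. For
$U=\hat\G$ or $\hat\Lambda\rtimes\hat\G$, form the completed bar complex
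$\Zl[[U^\bullet]]\otimes\cS$. Pass to the limit over $\Lambda$, and then
take hyperhomology for the discrete group $F_+^*$. The continuous homology of
$\hat\Lambda'$ is $\bigwedge^*\Lambda'\otimes\Zl$, so the computation in the
first step applies to these complexes too. Evaluated on $\ell$-components,
$\vol$ is a continuous $\Ql$-valued cocycle. The $\ell$-part of $o$ therefore
factors through a $\Zl$-linear map $\hat o$ from the completed homology to
$\Ql/\Zl$.

The map $c\mapsto c\times\phi$ comes from a morphism of complexes of smooth
$\hat\G$-modules, namely the inclusion of $\Z\phi$ in the top term of the
Koszul complex of $\Delta$ on $\cS_\Xi$. Hence
$c\mapsto\hat o(c\times\phi)$ factors through the image of $H_r(\G,\Zl)$ in
$H_r(\hat\G,\Zl)$. By Pontryagin duality, the image of $E_\phi$ in
$H^r(\G,\Ql/\Zl)$ comes from the continuous cohomology of $\hat\G$. So it
vanishes on a congruence subgroup.

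Finally $\A^*$ acts on the completed complexes, commuting with
$\hat\G\times F_+^*$. An id\`ele $a$ multiplies $\int\psi$ by $|a|^{-2}$ and
$dv$ by $\N(a_\ell)^{-2}$. Therefore
$\hat o(c\times a\phi)=\chi(a)^2\,\hat o(c\times\phi)$.
\end{proof}

\section{The extension classes}

For $\sigma\in\Gal(\Qbar/\Q)$ define
$\kappa_\tau(\sigma)\in\Hom(\Delta,\Zl(1))$ by
\[
\kappa_\tau(\sigma)(u)=
\bigl(\sigma(\tau(u)^{1/\ell^a})\big/(\sigma\tau(u))^{1/\ell^a}\bigr)_a,
\]
where all the roots are real and positive.

\begin{thm}\label{thm:off}
(i) For every $\ell$, and with a universal sign,
\[
\sigma\eta^c_\tau=\eta^c_{\sigma\tau}\pm
\partial(\kappa_\tau(\sigma)\circ\epsilon)\qquad\text{in }H^2_c(S,\Zl(1)).
\]
If $\ell$ is odd and $r>2$, then as a group
$L^2_c=(L^2_c\cap H^1_\partial)\oplus\bigoplus_\tau H^0(S,\Zl)\,\eta^c_\tau$.
So the formula gives the extension class of $L^2_c$, and of its dual
$L^{2r-2}(r)$.

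(ii) Let $\ell$ be odd. For $2<n<r$, the Galois module $L^n_c$ is the direct
sum of $L^n_c\cap H^{n-1}_\partial$ and a unique complement. For
$r<n<2r-2$, the same is true of $L^n$ and $L^n\cap H^n_!$.
\end{thm}

\begin{proof}
Let $\tilde S$ be a toroidal compactification, with boundary
$\tilde S^\infty$. There the canonical extension of $\Omega_\tau$ restricts
to the line bundle attached to the character $(\tau\circ\epsilon)^{\pm1}$ of
the toric covering, compatibly with Galois conjugation \cite[\S1]{DS}. The
positive root $\tau^{1/\ell^a}$ gives an $\ell^a$-th root of this
restriction. A line bundle together with such a root has a class in
$H^2(\tilde S,\tilde S^\infty;\mu_{\ell^a})=H^2_c(S,\mu_{\ell^a})$. In our
case this class is $\eta^c_\tau$, because the trivialisation defining
$\eta^c_\tau$ is a positive multiple of $dz_\tau$. Conjugating by $\sigma$
gives $\Omega_{\sigma\tau}$, with its root twisted by the
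$\mu_{\ell^a}$-torsor $\kappa_\tau(\sigma)\circ\epsilon$. This proves the
formula.

Now let $\ell$ be odd and $2\le n<r$, and work on one component. Choose an
admissible $\varpi$ for each even pattern of signs. By Lemma
\ref{lem:hecke}, $\prod_\varpi\frac12(1+c_\varpi)$ is the projector of
$H^n_c(Y,\Ql)$ onto $H^{n-1}_\partial$ whose kernel is spanned by the
$\eta^c_I$. It preserves the lattice. For $n>2$ this kernel is the Galois
splitting, and (ii) follows by duality.

It remains to show that the $\eta_\tau$ span a saturated sublattice of
$L^2$. The argument is Deligne's \cite{De}. Suppose that
$\sum a_\tau\eta_\tau$ is divisible by $\ell$ modulo torsion. After shrinking
$\G$, the corresponding central extension of $SL_2(\R)^r$ by $\Z/\ell$
splits over $\G$. By the congruence subgroup property \cite{Se}, its
restriction to $SL_2(F)$ can be completed to an extension of $SL_2(\A)$. The
difference of the two is an extension of $SL_2(\R^r\times\A)$ which splits
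over $SL_2(F)$. It is trivial by Moore's theorem \cite{Mo}, as $F$ contains no
nontrivial $\ell$-th root of unity. Hence $\ell$ divides every $a_\tau$.
\end{proof}

We turn to the middle degree. Let $J\subset\Zl[\A^*]$ be the ideal generated
by the elements $a-\chi(a)^2$. Consider the condition
\begin{equation}\tag{$*$}
\N(a)^2\not\equiv1\bmod\ell\quad\text{for some }a\in(\fo\otimes\Zl)^*,
\end{equation}
which holds for every $\ell\ge5$ not dividing $D$.

\begin{thm}\label{thm:mid}
Let $\ell$ be odd and $r\ge2$.

(i) The map $E$ is an isomorphism from $M_\ell$ onto the group of stably
integral classes in $\Eis\otimes\Ql$.

(ii) For every $\G$, the group of integral classes in $\Eis(\G)\otimes\Ql$
lies between $E(JM_\ell^\G)$ and $E(M_\ell^\G)$. If the level of $\G$ is
prime to $\ell$ and $(*)$ holds, it equals $E(M_\ell^\G)$.
\end{thm}

\begin{proof}
The inclusions in (ii) follow from (i) and Proposition \ref{prop:per}. If
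the level is prime to $\ell$, then $(\fo\otimes\Zl)^*$ acts trivially on
$M_\ell^\G$ by Lemma \ref{lem:S}(ii). So $(*)$ gives $JM_\ell^\G=M_\ell^\G$.

For (i), we know that $E(M_\ell)$ consists of stably integral classes and
spans $\Eis\otimes\Ql$. Put
\[
\mathcal N=\{\phi\in M/\ell M:\ \ell^{-1}E_\phi\text{ is stably integral}\}
\subset\cS_\Xi/\ell .
\]
Since $M$ is free, injectivity and surjectivity both follow if
$\mathcal N=0$. The group $\mathcal N$ is stable under $GL_2(F)$, and so by
strong approximation under $SL_2(\A)$. Suppose that $0\ne\phi\in\mathcal N$.
We move $\phi$ until it can be detected by a Fourier coefficient.

Choose a finite set $Q$ of places, containing those dividing $\ell D$, outside
which a representative of $\phi$ is the characteristic function of
$\fo_v^2$. Assume that $Q$ generates the class group and that the $Q$-units
have all patterns of signs. For $v\in Q$, Lemma \ref{lem:S}(iii) provides an
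upper unipotent $u$ and an element $g$ of $SL_2(F_v)$ with
$(u-1)g\phi\ne0$. The operator $u-1$ maps $\cS_v$ into $\cS_v^\circ$. Doing
this for each $v\in Q$, we may assume that $\phi$ comes from
$M_Q=M\cap(\cS_Q)_\Xi$. This is a saturated subgroup of $M$, by Lemma
\ref{lem:S}(i).

The group $M_Q$ is easy to describe. An element of $\cS_Q$ is a sum
$\sum_\fa\phi_\fa\otimes1_{\fa\hat\fo^2}$ over fractional ideals prime to
$Q$, the second factor being taken away from $Q$. Regard it as the function
$(m,\fa,x)\mapsto\phi_\fa(m,mx)$, and sum over $\Xi$. This identifies $M_Q$
with the group of $\Z$-valued Schwartz functions $f(c,x)$ on
$\Cl_Q\times F_Q$. Here $F_Q=\prod_{v\in Q}F_v$, and $\Cl_Q$ is the quotient
of $\A^*$ by the closure of $F^*\prod_{v\notin Q}\fo_v^*$. Upper unipotent
matrices over $F_Q$ translate $x$, and $\diag(t,t^{-1})$ sends $f$ to
$f(tc,t^{-2}x)$. Let $\hat f$ be the Fourier transform in $x$. Then
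\eqref{eq:coef} becomes
\begin{equation}\label{eq:divisor}
a_\xi=2^r\sum_{\fe\mid\xi}\N\fe\;\hat f(\fe^{-1},\xi),
\end{equation}
where $\xi$ is integral outside $Q$ and $\fe$ runs over the integral ideals
prime to $Q$ which divide it.

Let $f$ correspond to $\phi$. It is supported on $x_\ell\in\Lambda$ for some
lattice $\Lambda\subset F\otimes\Ql$. The pro-$\ell$ group $\Lambda$ has a
nonzero fixed vector in the $\F_\ell$-span of the translates of $f$ under
$\Lambda$. Lifting this vector to $M_Q$, we may assume that $f$ is the product
of $1_\Lambda(x_\ell)$ with a function of the other variables. As $F_Q^*$
maps onto $\Cl_Q$, we may also arrange that
$f(1,\cdot)\not\equiv0\bmod\ell$, at the cost of changing $\Lambda$. Put
$h=\hat f/\vol(\Lambda)$. Its values are $\ell$-integral. By Fourier
inversion at the places not above $\ell$,
\begin{equation}\label{eq:nonzero}
h(1,\cdot)\not\equiv0\bmod\mathfrak m,
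\end{equation}
where $\mathfrak m$ is the maximal ideal of $\mathcal O_{\C_\ell}$.

The class $\ell^{-1}E_f$ is stably integral. It is defined on a neat
congruence subgroup whose translation lattice satisfies
$\fb\otimes\Zl=\Lambda$. Choose an odd prime $p$, split completely in $F$
and prime to $Q$ and to the level. Apply $\prod_{v\mid p}(1-e_v')$ to the
class, where $e'_v$ is the average over the translations by
$p^{-1}\fo_v/\fo_v$. On $G_f$ this operator keeps exactly the terms with
$\xi$ prime to $p$. Conjugation by $\diag(p,1)$ turns it into the idempotent
$e$ of Proposition \ref{prop:van}. By that proposition the new class is
integral, on a group with the same translation lattice $\fb$.

The coefficients $b_\xi$ of \eqref{eq:qexp} are $\pm a_\xi/\vol(\hat\fb)$.
So Proposition \ref{prop:ht} and \eqref{eq:divisor} give
\begin{equation}\label{eq:cong}
\sum_{\fe\mid\xi}\N\fe\;h(\fe^{-1},\xi)\equiv0\bmod\mathfrak m
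\end{equation}
for all $\xi\gg0$ which are integral outside $Q$ and prime to $p$. The same
argument applies to $f(c,ax)=\diag(1,a)f$ for any $Q$-unit $a$. Hence
\eqref{eq:cong} holds for $\xi$ of arbitrary signs.

Let $\xi_0\in F_Q^*$. By Dirichlet's theorem there are elements $\xi\in F^*$
as close as we like to $\xi_0$, with either sign of $\N\xi$, whose divisor
outside $Q$ is a single prime $\fq\nmid p$. The class of $\fq^{-1}$ in
$\Cl_Q$ is that of $\xi\in F_Q^*$. Moreover
\[
\N\fq=|\N\xi|\,|\xi|_Q\equiv\sgn(\N\xi)\,w\bmod\ell,
\]
where the unit $w$ depends only on $\xi_0$. So \eqref{eq:cong} reads
\[
h(1,\xi_0)\pm w\,h(\xi_0,\xi_0)\equiv0\bmod\mathfrak m,
\]
with both signs. As $\ell$ is odd, $h(1,\cdot)$ vanishes modulo
$\mathfrak m$ on the dense subset $F_Q^*$ of $F_Q$. This contradicts
\eqref{eq:nonzero}.
\end{proof}

With finite coefficients, nontrivial extensions occur in every degree.

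\begin{thm}\label{thm:tors}
Let $\ell$ be any prime and $2\le n\le r$. There exist a Hilbert modular
variety $S'$ covering $S$ and an integer $a$ such that
\[
H^n_c(S',\Z/\ell^a)\to H^n_!(S',\Z/\ell^a)
\]
has no Galois equivariant section. Dually, $H^{2r-n}_!(S',\Z/\ell^a)$ is not
a direct summand of the Galois module $H^{2r-n}(S',\Z/\ell^a)$.
\end{thm}

\begin{proof}
Let $Y=\G\backslash\fH^r$ be the identity component. Choose independent
units $u_1,\dots,u_{n-1}\in\Delta$ with $\diag(u_j,u_j^{-1})\in\G$. Fix
$\tau$, and let $k=\tau(F)\Q^{\mathrm{ab}}$. By Kummer theory $\kappa_\tau$
maps $\Gal(\Qbar/k)$ onto an open subgroup of $\Hom(\Delta,\Zl)$. So there
are $\sigma_1,\dots,\sigma_{n-1}\in\Gal(\Qbar/k)$ with
$\delta=\det(\kappa_\tau(\sigma_i)(u_j))\ne0$. Choose $a$ such that
$\ell^a\nmid4\delta$.

By Chebotarev's theorem there are primes $\fq_2,\dots,\fq_{n-1}$, prime to
the level and of norm $\equiv1\bmod\ell^a$, whose $\ell^a$-th power residue
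symbols on $\Delta$ are the $\kappa_\tau(\sigma_i)$ modulo $\ell^a$. Let $S'$
be obtained by adding $\G_0(\fq_i)$-structures. The residue symbol of the
upper left entry defines a covering of $S'$ over $\Q$, and so a Galois
invariant class $y_i\in H^1(S',\Z/\ell^a)$. Put
$x=\eta^c_\tau\,y_2\cdots y_{n-1}$. By Theorem \ref{thm:off}(i),
\[
\sigma_1x-x=\pm\,\partial\bigl((\kappa_\tau(\sigma_1)\circ\epsilon)\,
y_2\cdots y_{n-1}\bigr).
\]

Consider the points $iy\in\fH^r$ with $\log y$ in the span of $(1,\dots,1)$
and the $\log u_j$. Their quotient by the $\diag(u_j,u_j^{-1})$ is an
$n$-cycle relative to the boundary. It joins a torus at the cusp $0$ to a
torus at $\infty$. The value of $\epsilon$ on $\diag(u,u^{-1})$ is $u^2$ at
$\infty$ and $u^{-2}$ at $0$. So $\sigma_1x-x$ takes the value
$\pm4\delta\ne0$ on this cycle.

On the other hand $\sigma_1$ fixes the image of $x$ in $H^n_!$. It also acts
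trivially on $H^*_\partial(S',\Z/\ell^a)$, where by Pink's theorem
\cite[4.2.1]{Pi} the Galois action factors through
$\Gal(\Q^{\mathrm{ab}}/\Q)$. If there were a section, $\sigma_1$ would
therefore fix $x$.
\end{proof}

\section{Further remarks}

Define the \emph{cuspidal class group} $\mathcal C_\ell(\G)$ to be the
quotient of $\Zl[\text{cusps}]$ by the residues of the integral Eisenstein
classes. When the level is prime to $\ell$ and $(*)$ holds, Theorem
\ref{thm:mid} and \eqref{eq:coef} present it in terms of partial zeta values
at $-1$. At level one, where we use group cohomology, the result is as
follows.

\begin{cor}\label{cor:one}
Let $\ell$ satisfy $(*)$, and let $\Cl$ be the class group of $F$. Then
\[
\mathcal C_\ell(SL_2(\fo))\simeq\Zl[\Cl]\Big/
\Bigl(\sum_{A\in\Cl}\zeta(A,-1)\,A^{-1}\Bigr).
\]
The Eisenstein class with residue $t$ at every cusp is integral if and only
if $t\in\zeta_F(-1)\Zl$.
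\end{cor}

\begin{proof}
By $(*)$, $\ell$ is odd and there are infinitely many primes $\fq$ with
$\N\fq^2\not\equiv1\bmod\ell$. So $SL_2(\fo)$ has a neat normal subgroup
whose index and level are prime to $\ell$, and Theorem \ref{thm:mid}(ii)
extends to $SL_2(\fo)$. By Lemma \ref{lem:S}(ii), its invariants in $M$ have
the basis $\phi_A=\sum1_{\fa\hat\fo^2}$ for $A\in\Cl$, where $\fa$ runs over
representatives of the narrow classes in $A$. A cusp gives a decomposition
$\fo^2\simeq\fc\oplus\fc^{-1}$, with translation lattice $\fc^{-2}$. By
\eqref{eq:coef} the residue of $E_{\phi_A}$ there is
$(-1)^r\zeta((A\fc)^{-1},-1)$. This gives the presentation. The primitive
element $\sum_A\phi_A$ has residue $(-1)^r\zeta_F(-1)$ at every cusp, which
gives the last assertion.
\end{proof}

For $r>2$, the submodule $L^r\cap H^r_!$ is a Galois summand of $L^r$
exactly when, on every component, it and the integral Eisenstein classes
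generate the whole lattice. The quotient $\mathcal B_\ell(\G)$ which measures
the failure embeds in $\mathcal C_\ell(\G)$ by the residue map.

\begin{cor}
Let $\ell$ be odd and let $\G=\G(N)$ be neat. If $r$ is even, then
$\mathcal B_\ell(\G)=\mathcal C_\ell(\G)$. If $r$ is odd, then
$\mathcal B_\ell(\G)$ contains the classes of all divisors of degree zero.
In particular, if $r\ge4$ is even and $\ell$ divides the numerator of
$\zeta_F(-1)$, the extension $L^r$ is nonsplit at every principal level.
\end{cor}

\begin{proof}
Call two cusps transversal if their images span $(\fo/N)^2$. Given two such
cusps, fix a line $y$ representing the first. By Dirichlet's theorem the
second has a representative $y'$ such that
$\fo^2/(\mathfrak y+\mathfrak y')\simeq\fo/\fq$ with $\fq$ prime. Changing a
sign as in the proof of Theorem \ref{thm:mid}, we can ensure that
$\N\fq\not\equiv1\bmod\ell$.

The subgroup of $\G$ fixing both lines is given by the units $u\equiv1\bmod N$
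with $u^2\equiv1\bmod\fq$. Its index $i$ among all units $\equiv1\bmod N$ is
prime to $\ell$. Divide the product of the geodesics from $y$ to $y'$ by
this subgroup. The result is a locally finite $r$-cycle, whose Poincar\'e
dual has residue $\pm i\,([y]+(-1)^r[y'])$. Any two cusps are transversal to
a common third. So the residues of integral classes include all
$[y]-[y']$, and for $r$ even also $2[y]$.

For the last assertion, $\ell^{-1}\sum_AE_{\phi_A}$ has integral residues,
but by Theorem \ref{thm:mid}(i) it is not integral at any level.
\end{proof}

Several questions are not settled here. Apart from the cocycle formula and
Theorem \ref{thm:tors}, the results exclude $\ell=2$, where extra square
roots already appear for modular curves \cite{KL}. If $\ell$ divides the
level or $(*)$ fails, the integral classes at a fixed level are those
$\phi\in M_\ell^\G$ for which the volumes in \eqref{eq:period} are
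$\ell$-integral; we have no closed formula for them beyond the bounds in
Theorem \ref{thm:mid}(ii). For odd $r$ we have not computed the cyclic group
$\mathcal C_\ell(\G(N))/\mathcal B_\ell(\G(N))$. Finally, we have not
determined the torsion subgroups of $H^n(S,\Zl)$.

\begin{thebibliography}{99}

\bibitem{BKL} A.~Beilinson, G.~Kings, A.~Levin, Topological polylogarithms
and $p$-adic interpolation of $L$-values of totally real fields.
\emph{Math. Ann.} 371 (2018).

\bibitem{BS} H.~Bekki, R.~Sakamoto, Harder's denominator problem for
$SL_2(\Z)$ and its applications. Preprint, 2023.

\bibitem{BCG} N.~Bergeron, P.~Charollois, L.~Garc\'\i a, Transgressions of
the Euler class and Eisenstein cohomology of $GL_N(\Z)$.
\emph{Jpn. J. Math.} 15 (2020).

\bibitem{CT} A.~Caraiani, M.~Tamiozzo, On the \'etale cohomology of Hilbert
modular varieties with torsion coefficients. \emph{Compos. Math.} 159
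(2023).

\bibitem{Cas} A.~Caspar, Realisations of Kummer--Chern--Eisenstein motives.
arXiv:math/0405324.

\bibitem{Ch} C.-L.~Chai, Arithmetic minimal compactification of the
Hilbert--Blumenthal moduli spaces. \emph{Ann. of Math.} 131 (1990).

\bibitem{DSp} S.~Dasgupta, M.~Spie\ss, Partial zeta values, Gross's tower of
fields conjecture, and Gross--Stark units. \emph{J. Eur. Math. Soc.} 20
(2018).

\bibitem{DS} C.~Davidescu, A.~J.~Scholl, Extensions in the cohomology of
Hilbert modular varieties. arXiv:2003.07827.

\bibitem{De} P.~Deligne, Extensions centrales non r\'esiduellement finies de
groupes arithm\'etiques. \emph{C. R. Acad. Sci. Paris} 287 (1978).

\bibitem{Fr} E.~Freitag, \emph{Hilbert modular forms}. Springer, 1990.

\bibitem{Gr} P.~Graf, Polylogarithms for $GL_2$ over totally real fields.
Preprint, 2016.

\bibitem{Ha} G.~Harder, On the cohomology of $SL(2,\mathcal O)$. In
\emph{Lie groups and their representations}, Halsted, 1975.

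\bibitem{Hi} Y.~Hirano, Congruences between Hilbert modular forms of weight
$2$, and special values of their $L$-functions. arXiv:1707.01314.

\bibitem{Il} L.~Illusie, Autour du th\'eor\`eme de monodromie locale.
\emph{Ast\'erisque} 223 (1994).

\bibitem{KM} N.~Katz, B.~Mazur, \emph{Arithmetic moduli of elliptic curves}.
Princeton, 1985.

\bibitem{KL} D.~Kubert, S.~Lang, \emph{Modular units}. Springer, 1981.

\bibitem{Lu} W.~L\"utkebohmert, Der Satz von Remmert--Stein in der
nichtarchimedischen Funktionentheorie. \emph{Math. Z.} 139 (1974).

\bibitem{Mo} C.~Moore, Group extensions of $p$-adic and adelic linear
groups. \emph{Publ. Math. IH\'ES} 35 (1968).

\bibitem{Pi} R.~Pink, On $\ell$-adic sheaves on Shimura varieties and their
higher direct images in the Baily--Borel compactification.
\emph{Math. Ann.} 292 (1992).

\bibitem{Ra} M.~Rapoport, Compactifications de l'espace de modules de
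Hilbert--Blumenthal. \emph{Compos. Math.} 36 (1978).

\bibitem{Sc1} P.~Scholze, $p$-adic Hodge theory for rigid-analytic
varieties. \emph{Forum Math. Pi} 1 (2013).

\bibitem{Sc2} P.~Scholze, Perfectoid spaces: a survey. In \emph{Current
developments in mathematics 2012}, International Press, 2013.

\bibitem{Se} J.-P.~Serre, Le probl\`eme des groupes de congruence pour
$SL_2$. \emph{Ann. of Math.} 92 (1970).

\bibitem{Si} J.~Silliman, Irrational periods of Hilbert Eisenstein series
via toroidal compactification. arXiv:2002.11033.

\end{thebibliography}
\end{document}
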